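\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\title{Sharp Well-posedness of a Non-homogeneous Boundary Value Problem of the Korteweg-de Vries Equation on a Finite Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Korteweg-de Vries equation on $(0,L)$ with the non-homogeneous boundary conditions of Colin and Ghidaglia, which is known to be locally well-posed in $H^s(0,L)$ for $s>-1$. We prove local well-posedness at the endpoint $s=-1$, with an analytic solution map, and norm inflation at every datum for $s<-1$. The latter confirms a conjecture of Kramer, Rivas and Zhang. We also show that weak solutions are unique in $C([0,T];L^2(0,L))$, whereas every datum has infinitely many weak solutions in $C([0,T];H^{-1}(0,L))$.
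\end{abstract}

\section{Introduction}

This paper is concerned with the following initial-boundary value problem (IBVP) for the Korteweg-de Vries (KdV) equation, with real data:
\begin{equation}\label{P}
\begin{cases}
u_t+u_x+u_{xxx}+uu_x=0,\qquad u(x,0)=\phi(x),\qquad x\in(0,L),\ t>0,\\
u(0,t)=h_1(t),\quad u_x(L,t)=h_2(t),\quad u_{xx}(L,t)=h_3(t).
\end{cases}
\end{equation}
It describes long waves in a channel that is driven at one end and open at the other. Colin and Ghidaglia \cite{CG} constructed local solutions in $H^1(0,L)$ and asked whether negative Sobolev indices can be reached. With
\begin{align*}
D_{s,T}&=H^s(0,L)\times H^{\frac{s+1}3}(0,T)\times H^{\frac s3}(0,T)\times H^{\frac{s-1}3}(0,T),\\
Z_{s,T}&=C([0,T];H^s(0,L))\cap L^2(0,T;H^{s+1}(0,L)),
\end{align*}
the answers obtained so far are as follows.

\medskip\noindent
\textbf{Theorem A} (Kramer, Rivas and Zhang \cite{KRZ}). \emph{Let $s>-\frac34$, $s\ne\frac12,\frac32,\dots$, and $T,r>0$. There is a $T^*\in(0,T]$ such that for all $s$-compatible $(\phi,\vec h)\in D_{s,T}$ of norm at most $r$, the IBVP \eqref{P} has a solution in $C([0,T^*];H^s(0,L))$ depending Lipschitz continuously on the data. It exists and is unique in $Z_{s,T^*}$ if $s\ge0$, and in a Bourgain space if $s<0$.}

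\medskip\noindent
\textbf{Theorem B} (Jia, Rivas and Zhang \cite{JRZ}; see \cite[Theorem F]{CSZ1}). \emph{Local well-posedness in $H^s(0,L)$, with data in $D_{s,T}$, extends to $s>-1$.}

\medskip
Three questions about the local theory were left open.

\medskip\noindent\textbf{Problems}
\begin{itemize}
\item[(1)] \emph{Is \eqref{P} well-posed for some $s\le-1$} \cite{CSZ2}\emph{?}
\item[(2)] \emph{Is it ill-posed for all $s<-1$, as conjectured in} \cite{KRZ,CSZ2}\emph{?}
\item[(3)] \emph{Does uniqueness hold without an auxiliary space for some $s<\frac32$} \cite[Question 4.1]{KRZ}\emph{?}
\end{itemize}
We answer all three. To state the results we need some notation. Let $\cD_T$ be the space of
\[
d=(\phi,h_1,h_2,h_3)\in H^{-1}(\R)\times L^2(\R)\times H^{-\frac13}(\R)\times H^{-\frac23}(\R)
\]
with $\phi$ supported in $[0,L]$ and each $h_j$ supported in $[0,T]$. Extension by zero embeds $D_{0,T}$ densely in $\cD_T$. Call $\zeta\in C^\infty(\R)$ \emph{admissible} if $\zeta(0)=\zeta'(0)=\zeta''(L)=0$, and put
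\[
\ell_d(\zeta)=\jb{\phi,\zeta}\,\delta_0(t)+h_1(t)\zeta''(0)+h_2(t)\zeta'(L)-h_3(t)\zeta(L).
\]

\begin{defn}\label{weak}
A function $u\in C([0,L];L^2(0,T'))$, extended by zero to $t<0$, is a weak solution of \eqref{P} on $(0,T')$ if for every admissible $\zeta$, in the sense of distributions on $(-\infty,T')$,
\[
\frac d{dt}\int_0^Lu\zeta\,dx=\int_0^L\Big(u\zeta'''+\big(u+\tfrac12u^2\big)\zeta'\Big)dx-\big(u+\tfrac12u^2\big)(L,t)\,\zeta(L)+\ell_d(\zeta).
\]
\end{defn}

Functions on $(0,L)\times\R$ are extended by zero in $x$. We write $\hat v(x,\tau)$ for the Fourier transform in $t$ and $\tilde v(\xi,\tau)$ for the transform in both variables. Throughout,
\[
\rho=\tau^{1/3}\in\R,\qquad \sigma=\xi-\rho,\qquad \Lambda=1+|\xi|+|\rho|,\qquad b=\tfrac{11}{24},\qquad\theta=\tfrac1{72},
\]
and $\jb{\cdot}=(1+|\cdot|^2)^{1/2}$. For $0\le\gamma\le\theta$, let $Y^\gamma$ be the space of $v\in C([0,L];H^{\gamma/3}(\R))$ with
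\[
\|v\|_{Y^\gamma}=\|\jb\rho^\gamma\jb\sigma^b\tilde v\|_{L^2(\R^2)}+\sup_{0\le x\le L}\|\jb\rho^\gamma\hat v(x,\cdot)\|_{L^2(\R)}<\infty .
\]
Put $Y=Y^0$. Let $Y^\gamma_+$ and $Y_+$ be the subspaces of functions vanishing for $t<0$, and let $Y_{T'}$ be the space of restrictions to $0<t<T'$ of elements of $Y_+$.

\begin{thm}\label{main}
Given $T,r>0$, there is a $T^*\in(0,T]$ such that for every $d\in\cD_T$ with $\|d\|_{\cD_T}<r$, the IBVP \eqref{P} has a weak solution
\[
u\in C([0,T^*];H^{-1}(0,L))\cap Y_{T^*},\qquad u(\cdot,0)=\phi\ \text{ on }(0,L).
\]
The map $d\mapsto u$ is Lipschitz and real analytic. For each $T'\le T$ there is at most one weak solution in $Y_{T'}$. If $d\in D_{0,T}$, then $u\in Z_{0,T^*}$ and $u$ is the solution of Theorem A.
\end{thm}

\begin{thm}\label{ill}
Let $s<-1$, $(\phi,\vec h)\in\cD_T$, and $0\le\psi\in C_c^\infty(0,L)$ with $\psi\not\equiv0$. There exist $\phi_k\in C_c^\infty(0,L)$, supported in $\operatorname{supp}\psi$, and $t_k\to0^+$ such that the solution $u_k$ of Theorem \ref{main} with data $(\phi+\phi_k,\vec h)$ exists on $[0,t_k]$ and
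\[
\|\phi_k\|_{H^s(\R)}\to0,\qquad \jb{u_k(\cdot,t_k),\psi}\to\infty .
\]
In particular, every Sobolev norm of $u_k(\cdot,t_k)$ tends to infinity.
\end{thm}

\begin{thm}\label{uniq}
Let $d\in\cD_T$.
\begin{itemize}
\item[(i)] Every weak solution in $L^4(0,T';L^2(0,L))$ belongs to $Y_{T'}$. Hence for $s\ge0$ there is at most one weak solution in $C([0,T'];H^s(0,L))$.
\item[(ii)] For all sufficiently small $T'>0$ there are infinitely many weak solutions in $C([0,T'];H^{-1}(0,L))$ with data $d$.
\end{itemize}
\end{thm}

We make three remarks.
\begin{itemize}
\item[(i)] Theorems \ref{main} and \ref{ill} identify $s=-1$ as the exact threshold for local well-posedness. The solution map of Theorem \ref{main} is the unique continuous extension of the $L^2$ solution map, and the lifespan of $L^2$ solutions is bounded below in terms of the $\cD_T$ norm alone.
\item[(ii)] Restriction to the open intervals maps $\cD_T$ onto $D_{-1,T}$ and has a bounded right inverse, so Theorem \ref{main} covers all data in $D_{-1,T}$. The kernel consists of point masses of $\phi$ and $h_3$ at the endpoints. A mass of $\phi$ at $x=L$, or of $h_3$ at $t=0$, is a limit of smooth data and contributes to $\ell_d$, so a continuous solution map has to take it into account.
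\item[(iii)] By Theorem \ref{uniq}(ii), an auxiliary space cannot be avoided at the endpoint. Even $Z_{-1,T'}$ is not a uniqueness class.
\end{itemize}

It is useful to compare with other domains. On the line, KdV is well-posed in $H^{-1}$ by complete integrability \cite{KV} and ill-posed below it \cite{Mol,Car}, and uniqueness is unconditional in $L^2$ \cite{Zhou}. On the right half-line, well-posedness has recently been proved at $s=-\frac34$ \cite{Cav}. The closest analogue of Theorems \ref{main} and \ref{ill} is the result of Molinet and Vento \cite{MV} for the KdV-Burgers equation on the line. Non-unique periodic solutions below $L^2$ were constructed by Christ \cite{Chr} and by Gismondi, Ma, Pathak and Radu \cite{GMPR}, with the nonlinearity understood in a generalized sense. The solutions of Theorem \ref{uniq}(ii) are square integrable, so $u^2$ has its ordinary meaning.

The proof of Theorem B, following \cite{BSZ2}, uses a change of unknown that produces a KdV-Burgers equation. We proceed differently, with three ingredients.

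\medskip\noindent
(1) We solve the linear problem by a transform in time, as in \cite{BSZ1,KRZ}, and regard $x$ as the evolution variable. The space $Y$ is a Bourgain space for this evolution. As in \cite{CK,Hol}, the choice $b<\frac12$ accommodates the boundary terms.

\medskip\noindent
(2) A bilinear estimate, proved by a dyadic analysis in the style of \cite{Tao}, gains time regularity even at $s=-1$. This gain is why $T^*$ depends only on the size of the data.

\medskip\noindent
(3) Theorem \ref{ill} uses the transfer from high to low frequencies exploited in \cite{BT,MV}. Theorem \ref{uniq}(ii) uses intermittent convex integration \cite{DS,BV,CL}, with Airy wave packets as building blocks.

\medskip
Section 2 treats the linear problem and Section 3 contains the proofs of the three theorems. Section 4 discusses another boundary condition and the questions that remain open.

\section{Linear Problems}

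Write $|F|_p=\sup_{0\le x\le L}\|F(x,\cdot)\|_{L^p(\R)}$. Let $\cF^\gamma$ be the space of $F\in C([0,L];L^1(\R))$ with
\[
\|F\|_{\cF^\gamma}=|F|_1+[F]_\gamma<\infty,\qquad
[F]_\gamma=\big\|\jb\rho^\gamma\jb\sigma^{-b}\,\xi\Lambda^{-2}\tilde F\big\|_{L^2(\R^2)} .
\]
We study $v_t+v_{xxx}=-\frac12F_x$ with data $d$, in the form
\begin{equation}\label{lin}
\frac d{dt}\int_0^Lv\zeta\,dx=\int_0^L\big(v\zeta'''+\tfrac12F\zeta'\big)dx-\tfrac12F(L,t)\zeta(L)+\ell_d(\zeta)\qquad(\zeta\text{ admissible}).
\end{equation}

\begin{lem}\label{causal}
If $v\in L^2((0,L)\times(-\infty,t_0))$ satisfies $\frac d{dt}\int v\zeta=\int v\zeta'''$ on $(-\infty,t_0)$ for all admissible $\zeta$, then $v=0$.
\end{lem}

\begin{proof}
Convolving in $t$ with a kernel supported in $t>0$, we may assume that $v$ is smooth in $t$ with values in $L^2(0,L)$. Then $v_{xxx}=-v_t$ and $v(0,t)=v_x(L,t)=v_{xx}(L,t)=0$, so $\frac d{dt}\int v^2=-v_x(0,t)^2$. Thus $\int v^2dx$ is nonnegative, nonincreasing and integrable on $(-\infty,t_0)$. It must vanish.
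\end{proof}

\subsection{The solution formula}

Fix $\tau$ and put $f=\phi-\frac12\partial_x\hat F(\cdot,\tau)$. This is an element of $H^{-1}(\R)$ supported in $[0,L]$. Suppose that
\begin{equation}\label{ode}
V'''+i\tau V=f\ \text{ on }\R,\qquad V(0)=\hat h_1,\quad V'(L)=\hat h_2,\quad V''(L+)=\hat h_3+\tfrac12\hat F(L,\tau).
\end{equation}
Testing against $\zeta$ on $(-\varepsilon,L+\varepsilon)$ and letting $\varepsilon\to0$ shows that $\hat v=V$ satisfies the Fourier transform of \eqref{lin}. The characteristic roots are
\[
r_1=i\rho,\qquad r_2=\tfrac12(\sqrt3|\rho|-i\rho),\qquad r_3=\tfrac12(-\sqrt3|\rho|-i\rho),
\]
and for $\tau\neq0$ a fundamental solution is
\begin{equation}\label{fund}
E_\infty(x)=\frac{e^{r_3x}}{3r_3^2}\quad(x>0),\qquad
E_\infty(x)=-\frac{e^{r_1x}}{3r_1^2}-\frac{e^{r_2x}}{3r_2^2}\quad(x<0).
\end{equation}
We look for a solution of \eqref{ode} in the form
\begin{equation}\label{formula}
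V=E*f+c_1e_1+c_2e_2+c_3e_3,
\end{equation}
and distinguish two ranges, separated by a constant $\rho_0=\rho_0(L)\ge1$.

For $|\rho|\ge\rho_0$ take $E=E_\infty$ and $(e_1,e_2,e_3)=(e^{r_1x},e^{r_2(x-L)},e^{r_3x})$. Let $\omega_j=r_j/|\rho|$. After its rows are divided by $1$, $|\rho|$ and $\rho^2$, the system for the $c_j$ has the matrix
\begin{equation}\label{matrix}
\begin{pmatrix}1&0&1\\ \omega_1e^{r_1L}&\omega_2&0\\ \omega_1^2e^{r_1L}&\omega_2^2&0\end{pmatrix}+O\big(e^{-\sqrt3|\rho|L/2}\big).
\end{equation}
The leading part has a determinant of modulus $\sqrt3$. So the inverse is uniformly bounded if $\rho_0$ is large. On $x\ge L$, the function $E*f$ is a multiple of $e^{r_3x}$, so its exterior derivatives at $L$ are controlled by its value there.

For $|\rho|<\rho_0$ let $E$ be the fundamental solution supported in $x\le0$, so that $E*f=0$ on $x\ge L$. Let $e_1,e_2,e_3$ be a basis of homogeneous solutions depending continuously on $\tau\in\R$. If $V$ solves \eqref{ode} with zero right-hand sides, multiplication by $x\bar V$ gives $\frac32\int_0^L|V'|^2=0$, hence $V=0$. By compactness, the inverse matrix is again uniformly bounded. In both ranges,
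\begin{equation}\label{coef}
\sum_j|c_j|\lesssim|\hat h_1|+\frac{|\hat h_2|}{\jb\rho}+\frac{|\hat h_3|+|F|_1}{\jb\rho^2}+|E*f(0)|+|E*f(L)| .
\end{equation}

Fix $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-L-1,L+1]$. Then $E*f=(\chi E)*f$ on $[0,L]$. Let $K(\xi,\tau)$ be the Fourier transform of $\chi E$ in $x$. We have $(\partial_x^3+i\tau)(\chi E)=\delta_0+[\partial_x^3,\chi]E$. The last term is $e^{i\rho x}$ times a function that stays in a bounded subset of $C_c^\infty(\R)$ as $\tau$ varies. Therefore
\begin{equation}\label{K1}
i(\tau-\xi^3)K=1+O(\jb\sigma^{-3}).
\end{equation}
For $|\sigma|\ge1$ we have $|\tau-\xi^3|\gtrsim|\sigma|\Lambda^2$. For $|\sigma|\le1$ we use $|K|\le\|\chi E\|_{L^1}\lesssim\jb\rho^{-2}$. Together these give
\begin{equation}\label{K2}
|K|\lesssim\jb\sigma^{-1}\Lambda^{-2}.
\end{equation}

\subsection{Linear estimates}

We use the following classical fact. If $|\omega|=1$ and $\operatorname{Re}\omega\ge0$, then
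\begin{equation}\label{lap}
g\mapsto\int_0^\infty e^{-\omega\rho y}g(y)\,dy\quad\text{is bounded on }L^2(0,\infty).
\end{equation}
This follows from Plancherel's theorem if $\operatorname{Re}\omega=0$, and from Hilbert's inequality otherwise.

\begin{prop}\label{linest}
Let $0\le\gamma\le\theta$, $d\in\cD_T$ and $F\in\cF^\gamma$. Problem \eqref{lin}, posed for $t\in\R$, has a unique solution in $L^2((0,L)\times\R)$. It has the form $v=Wd+\cB F$ with $W$ and $\cB$ linear, and
\[
\|Wd\|_Y\lesssim\|d\|_{\cD_T},\qquad\|\cB F\|_{Y^\gamma}\lesssim\|F\|_{\cF^\gamma}.
\]
Moreover $Wd=0$ for $t<0$, and $\cB F=0$ for $t<t_0$ whenever $F=0$ for $t<t_0$.
\end{prop}

\begin{proof}
Define $\hat v$ by \eqref{formula}. Once the estimates are proved, uniqueness and the last assertion follow from Lemma \ref{causal}.

The functions $e^{-i\rho x}e_j\one_{(0,L)}$ have uniformly bounded variation. Since $b<\frac12$, they are bounded in $H^b(\R)\cap L^\infty$. Also $\int\jb\rho^{2\gamma-4}d\tau<\infty$. In view of \eqref{coef}, it remains to estimate $E*f$. Multiplication by $\one_{(0,L)}$ is bounded on $H^b(\R)$, so we may work with $(\chi E)*f$ on the whole line.

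By \eqref{K2},
\[
\int\jb\rho^{2\gamma}\big\|e^{-i\rho x}\big((\chi E)*\partial_x\hat F\big)\big\|_{H^{1-b}(\R)}^2d\tau\lesssim[F]_\gamma^2 .
\]
As $H^{1-b}\subset H^b\cap C_b$, this controls both parts of the $Y^\gamma$ norm. Continuity in $x$ follows by dominated convergence.

For the initial value, with Fourier transform $\Phi$, \eqref{K2} and $d\tau=3\rho^2d\rho$ give
\[
\|\jb\sigma^bK\Phi\|_{L^2}^2\lesssim\iint\jb{\xi-\rho}^{2b-2}\jb\xi^{-2}|\Phi(\xi)|^2d\rho\,d\xi\lesssim\|\phi\|_{H^{-1}}^2 .
\]
Next write $\phi=g_0+g_1'$, where $g_0,g_1\in L^2$ are supported in $[0,L]$ and have norms $\lesssim\|\phi\|_{H^{-1}}$. The range $|\rho|<\rho_0$ is harmless, and so is the term $|E*g_0|\lesssim\jb\rho^{-2}\|g_0\|_{L^2}$. For $|\rho|\ge\rho_0$, the function $|\rho|\,E'*g_1(x)$ is a sum of three transforms \eqref{lap} of $y\mapsto g_1(x\pm y)$. Hence $E*\phi\in C([0,L];L^2(d\tau))$, with the required bound.
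\end{proof}

\begin{prop}\label{cont}
For $d\in\cD_T$ and $F\in\cF^0$, the function $Wd+\cB F-\one_{t>0}\,e^{-t\partial_x^3}\phi$ belongs to $C_b(\R;H^{-1}(0,L))$, with norm $\lesssim\|d\|_{\cD_T}+\|F\|_{\cF^0}$.
\end{prop}

\begin{proof}
We treat the terms of \eqref{formula} in turn. The previous proof shows that $c_j\in L^2(d\tau)$, so the range $|\rho|<\rho_0$ of $c_je_j$ causes no difficulty. On the other range,
\[
\int e^{i\tau t}c_je_j\,d\tau=\partial_x\int e^{i\rho^3t}\,3\rho^2r_j^{-1}c_j\,e_j\,d\rho .
\]
Here $\rho^2r_j^{-1}c_j\in L^2(d\rho)$. By the adjoint of \eqref{lap}, the last integral lies in $C_b(\R;L^2(0,L))$.

The time Fourier transform of $\one_{t>0}e^{-t\partial_x^3}\phi$ is $E_\infty*\phi$, as one sees by letting $\varepsilon\to0^+$ in $(\varepsilon+i\tau+\partial_x^3)^{-1}\phi$. The difference $(E-E_\infty)*\phi$ vanishes for $|\rho|\ge\rho_0$ and is $O(|\tau|^{-2/3}\|\phi\|_{H^{-1}})$ on $[0,L]$. It is therefore integrable in $\tau$.

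For the forcing term write $K=(i\tau+1+|\xi|^3)^{-1}+K_1$. Then
\[
|K_1|\lesssim\jb\sigma^{-1}\jb\xi\Lambda^{-3}.
\]
This follows from \eqref{K2} if $|\rho|\le2\jb\xi$. Otherwise \eqref{K1} gives $K_1=O(\jb\xi^3\rho^{-6})$. Consequently $\int|K_1|^2\jb\sigma^{2b}\Lambda^4d\tau\lesssim\jb\xi^2$, and the Cauchy-Schwarz inequality yields
\[
\Big\|\jb\xi^{-1}\int|\xi K_1\tilde F|\,d\tau\Big\|_{L^2_\xi}\lesssim[F]_0 .
\]
So the contribution of $K_1$ lies in $C_b(\R;H^{-1}(\R))$. What is left is $-\frac12\partial_xI$, where
\[
I(t)=\int_{-\infty}^te^{-(t-t')(1+|D|^3)}F(\cdot,t')\,dt' .
\]
The kernel of $e^{-|D|^3}$ is $O(\jb x^{-2})$, so $\sup_{t>0}|e^{-t|D|^3}g|$ is dominated by the Hardy-Littlewood maximal function $\mathcal Mg$. Hence
\[
|\jb{I(t),g}|\lesssim\int_0^L\mathcal Mg(x)\,\|F(x,\cdot)\|_{L^1}dx\lesssim\|g\|_{L^2}\,|F|_1 .
\]
Continuity of $I$ in $L^2(\R)$ follows by approximating $F$ in $C([0,L];L^1)$ by continuous functions of compact support.
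\end{proof}

To obtain a small factor on short time intervals we use $\Delta_\delta v=v-v(\cdot,\cdot-\delta)$. Its symbol is $1-e^{-i\tau\delta}$, so
\begin{equation}\label{short}
\|\Delta_\delta v\|_{Y^\gamma}\lesssim\delta^{(\gamma'-\gamma)/3}\|v\|_{Y^{\gamma'}}\qquad(0\le\gamma\le\gamma'\le\theta).
\end{equation}
If $v=0$ for $t<t_0$, then $\Delta_\delta v=v$ for $t<t_0+\delta$.

\section{Nonlinear Problem}

The substitution $U=u+\one_{t>0}$ removes the term $u_x$. Indeed, $u$ is a weak solution on $(0,T')$ exactly when $U$ satisfies \eqref{lin} for $t<T'$, with $F=U^2$ and with $d$ replaced by
\[
d^*=(\phi+\one_{(0,L)},\,h_1+\one_{(0,T)},\,h_2,\,h_3).
\]
Constants belong to $Y_{T'}$, so $u\in Y_{T'}$ if and only if $U\in Y_{T'}$. We write $y=Wd^*$.

\subsection{The bilinear estimate}

\begin{prop}\label{bil}
For $v_1,v_2\in Y$ we have $\|v_1v_2\|_{\cF^\theta}\lesssim\|v_1\|_Y\|v_2\|_Y$.
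\end{prop}

\begin{proof}
Clearly $|v_1v_2|_1\le|v_1|_2|v_2|_2$. We estimate $[v_1v_2]_\theta$ by duality and a dyadic decomposition. For $j=0,1,2$, let $f_j\ge0$ have unit $L^2$ norm and be supported where $\jb{\rho_j}\sim N_j$ and $\jb{\sigma_j}\sim M_j$. Within this proof, $\rho_0$ denotes $\tau_0^{1/3}$. Put
\[
J=\int f_0f_1f_2,\qquad J^*=\int\frac{|\xi_0|}{\Lambda_0}f_0f_1f_2,
\]
where both integrals are over $\sum\xi_j=\sum\tau_j=0$. Let $n=\min N_j$ and $N=\max N_j$, and let $m_1\le m_2\le m_3$ be the $M_j$ in increasing order. We may assume $J\ne0$, so the two largest $N_j$ are comparable. We claim that
\begin{equation}\label{claim}
m_3\gtrsim n,\qquad N_0^{-1}J^*\lesssim(m_1m_2)^{3/8}\,n^{3/4}N_0^{-1/3}.
\end{equation}
Granting this, and using $b\ge\frac38$ and $n\le N_0$, we get
\[
N_0^{\theta-1}(m_1m_2m_3)^{-b}J^*\lesssim m_3^{-\theta}\,n^{\frac34-b+\theta}N_0^{\theta-\frac13}\le m_3^{-\theta}N_0^{2\theta+\frac5{12}-b}=(m_3N_0)^{-\theta}.
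\]
This is summable over the $M_j$. If $N_0\sim N$, there are $O(\log^2(2N_0))$ choices of $N_1,N_2$. If $N_0\ll N$, then $N_1\sim N_2$ and we sum over these by the Cauchy-Schwarz inequality. The proposition follows, so it remains to prove \eqref{claim}.

\smallskip
1) For $0<p\le q$ we have $p+q-(p^3+q^3)^{1/3}\ge\frac23p$. Since $\sum\rho_j^3=0$, this gives $|\sum\sigma_j|=|\sum\rho_j|\ge\frac23\min|\rho_j|$. Hence $m_3\gtrsim n$. Applying the Cauchy-Schwarz inequality first in the variables $\xi_j$ and then in the $\tau_j$ gives
\begin{equation}\label{Ja}
J\lesssim m_1^{1/2}n^{3/2}.
\end{equation}

2) Choose $l$ with $M_l=m_3$, and call the other indices $j,k$, with $N_j\le N_k$. We show that
\begin{equation}\label{Jb}
J\lesssim m_1^{1/2}m_2^{1/4}N_j^{5/4}(N/N_l)^{3/4}.
\end{equation}
Fix $(\xi_l,\tau_l)$ in the support of $f_l$. By the Cauchy-Schwarz inequality, it suffices to bound the measure of the set of $(\xi_j,\tau_j)$ with $f_jf_k\neq0$ by the square of the right side. For given $\tau_j$, the variable $\xi_j$ lies in a set of measure $\lesssim m_1$. Also $d\tau_j\lesssim N_j^2d\rho_j$, and
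\[
g(\rho_j):=\rho_j+\rho_k=\rho_j-(\tau_l+\rho_j^3)^{1/3}=-\xi_l+O(m_2).
\]
So we need to confine $\rho_j$ to a set of measure $\lesssim(m_2N_j)^{1/2}(N/N_l)^{3/2}$. This is trivial if $N_l\lesssim1$, so assume $N_l\gg1$. We have $g'=1-\rho_j^2/\rho_k^2$. If $N_j\ll N$, then $g'\sim1$ and the measure is $\lesssim\min(m_2,N_j)$. If $N_j\sim N$, let $\rho_*=-(\tau_l/2)^{1/3}$. Then $\tau_k-\tau_j=2(\rho_*^3-\rho_j^3)$ and
\[
|g'|\gtrsim N^{-6}|\tau_k^2-\tau_j^2|=N^{-6}|\tau_l|\,|\tau_k-\tau_j|\gtrsim N_l^3N^{-4}|\rho_j-\rho_*| .
\]
As $g$ is monotone on each side of $\rho_*$, the measure is $\lesssim(m_2N^4N_l^{-3})^{1/2}$. This proves \eqref{Jb}.

\smallskip
3) If $N_l\sim N$, then $N_j\sim n$ and \eqref{Jb} gives
\begin{equation}\label{Jc}
J\lesssim(m_1m_2)^{3/8}n^{5/4}.
\end{equation}
Otherwise $N_l=n$ and \eqref{Jb} gives $J\lesssim m_1^{1/2}m_2^{1/4}N^2n^{-3/4}$. We raise this bound to the power $\frac13$ and \eqref{Ja} to the power $\frac23$. In both cases,
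\begin{equation}\label{Jd}
J\lesssim(m_1m_2)^{3/8}n^{3/4}N^{2/3}.
\end{equation}
Since $J^*\le J$, estimate \eqref{Jd} proves \eqref{claim} when $N_0\sim N$. Suppose that $N_0=n\ll N$. If $l\ne0$, then \eqref{Jc} proves \eqref{claim}. If $l=0$, we use the factor $\xi_0$. Here
\[
|\xi_0|\le|\rho_1+\rho_2|+|\sigma_1|+|\sigma_2|\lesssim n^3N^{-2}+m_2 .
\]
As $|\xi_0|\le\Lambda_0$ and $\Lambda_0\gtrsim n$, it follows that $|\xi_0|/\Lambda_0\lesssim(n/N)^2+(m_2/n)^{1/4}$. Use \eqref{Jd} with the first term and \eqref{Ja} with the second. The result is $J^*\lesssim(m_1m_2)^{3/8}n^{17/12}$, which is \eqref{claim}.
\end{proof}

\subsection{Well-posedness and uniqueness}

\noindent\textbf{Proof of Theorem \ref{main} and Theorem \ref{uniq}(i).}

\smallskip
1) \emph{Existence.} On $Y_+$ define $\Gamma(U)=y+\Delta_\delta\cB(U^2)$. Propositions \ref{linest} and \ref{bil} and estimate \eqref{short} give $\|y\|_Y\le C(1+r)$ and
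\begin{equation}\label{contr}
\|\Delta_\delta\cB(v_1v_2)\|_Y\le C\delta^{\theta/3}\|v_1\|_Y\|v_2\|_Y .
\end{equation}
For $\delta=T^*$ small in terms of $r$, $T$ and $L$, the map $\Gamma$ is a contraction of the ball of radius $2C(1+r)$. Since $\Gamma$ is polynomial in $(d,U)$, its fixed point is Lipschitz and analytic in $d$. For $t<T^*$ we have $U=y+\cB(U^2)$, so $u=U-1$ is a weak solution. Proposition \ref{cont} gives $u\in C([0,T^*];H^{-1}(0,L))$, with the same dependence on $d$. The continuous function in that proposition vanishes for $t<0$, hence at $t=0$. Thus $u(\cdot,0)=\phi$.

\smallskip
2) \emph{Uniqueness in $Y_{T'}$.} Let $U_1,U_2\in Y_+$ correspond to two weak solutions on $(0,T')$. By Lemma \ref{causal}, $U_i=y+\cB(U_i^2)$ for $t<T'$. Suppose they agree for $t<t_0$, where $0\le t_0<T'$, and let $0<\delta\le T'-t_0$. Let $S$ be the set of $z\in Y$ that equal $U_1-U_2$ for $t<t_0+\delta$. If $z\in S$, then $\cB((U_1+U_2)z)$ lies in $S$ and vanishes for $t<t_0$. So $\Delta_\delta\cB((U_1+U_2)z)\in S$ as well. By \eqref{contr},
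\[
\inf_S\|z\|_Y\le C\delta^{\theta/3}\|U_1+U_2\|_Y\inf_S\|z\|_Y .
\]
The infimum is therefore zero for small $\delta$, independently of $t_0$. Iterating gives $U_1=U_2$ for $t<T'$.

\smallskip
3) \emph{Proof of Theorem \ref{uniq}(i).} The function $F=\one_{(0,T')}U^2$ lies in $C([0,L];L^1(\R))$ and in $L^2(\R;L^1(0,L))$. Since $|\xi|\Lambda^{-2}\le\jb\xi^{-1}$,
\[
[F]_0\lesssim\sup_\xi\|\tilde F(\xi,\cdot)\|_{L^2}\lesssim\|F\|_{L^2(\R;L^1(0,L))} .
\]
By Lemma \ref{causal} and Proposition \ref{linest}, $U$ is the restriction of $y+\cB F\in Y_+$.

\smallskip
4) \emph{Data in $D_{0,T}$.} The solution of Theorem A with $s=0$ is a weak solution in $L^\infty_tL^2_x$. By steps 2 and 3, it equals $u$ as long as both exist. To continue it up to $T^*$, it suffices to bound its $Z_{0,T'}$ norm uniformly for $T'\le T^*$ within its lifespan.

By \cite[Proposition 2.4]{KRZ}, the equation $z_t+z_x+z_{xxx}=0$ with data $d\in D_{0,T}$ has a solution $z\in Z_{0,T}$. Then $v=u-z$ has zero data, and the multiplier $2(1+x)v$ gives
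\[
\frac d{dt}\int(1+x)v^2+3\|v_x\|^2\le\|v\|^2-2\int(1+x)v\,\big(vv_x+(zv)_x+zz_x\big),
\]
where $\|\cdot\|$ is the $L^2(0,L)$ norm. Integrate by parts in the first two terms of the last integral and use $\|v\|_{L^\infty}^2\le2\|v\|\|v_x\|$. That integral is then at most
\[
C\big(|v(L,t)|+\|v\|+\|z\|_{H^1}\big)\|v\|\|v_x\|+C\|z\|_{H^1}^2\|v\| .
\]
So the right side is at most $\|v_x\|^2+C\mu(t)(1+\|v\|^2)$, with
\[
\mu=1+v(L,t)^2+\|v\|^2+\|z\|_{H^1}^2 .
\]
Since $u\in C([0,L];L^2(0,T^*))$, we have $\mu\in L^1(0,T^*)$. Gronwall's inequality gives the bound. \hfill$\Box$

\subsection{Ill-posedness}

Fix $A\ge1$ and $\psi$ as in Theorem \ref{ill}, and put
\[
\phi^n(x)=An\,\psi(x)\cos nx,\qquad y_n=W(\phi^n,0,0,0).
\]
Then $\|\phi^n\|_{H^s(\R)}\lesssim An^{s+1}$. In particular, $\phi^n$ is bounded in $H^{-1}(\R)$ and converges weakly to $0$.

\begin{lem}\label{flux}
For each $t\in(0,1]$, boundedly and pointwise in $x\in\operatorname{supp}\psi$,
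\[
\int_0^ty_n(x,t')^2dt'\longrightarrow\frac{A^2}6\int_x^L\psi^2 .
\]
\end{lem}

\begin{proof}
Let $y_n^0=\one_{t>0}e^{-t\partial_x^3}\phi^n$. The time Fourier transform of $y_n-y_n^0$ is $\sum c_je_j+(E-E_\infty)*\phi^n$. For each $\tau\neq0$ it tends to $0$ uniformly on $[0,L]$, by weak convergence. For $|\rho|<\rho_0$ it is $O(|\tau|^{-2/3})$.

For $|\rho|\ge\rho_0$, \eqref{coef} gives $c_3=O(1)$. Also $E*\phi^n(L)=O(e^{-c|\rho|})$ for some $c>0$, because $L\notin\operatorname{supp}\psi$. The last two rows of \eqref{matrix} then give $c_1,c_2=O(e^{-c|\rho|})$. Finally $e_3=O(e^{-c|\rho|})$ on $\operatorname{supp}\psi$. By dominated convergence, $y_n-y_n^0\to0$ uniformly on $\operatorname{supp}\psi\times\R$. So we may replace $y_n$ by $y_n^0$.

For $t'>0$ we have
\[
y_n^0(x,t')=An\operatorname{Re}\big[e^{i(nx+n^3t')}g_n(x+3n^2t',t')\big],\qquad g_n(\cdot,t')=e^{it'(3nD^2+D^3)}\psi,
\]
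where $D=-i\partial_x$. Two integrations by parts in the Fourier integral give $|g_n(x,t')|\lesssim(1+nt')^2\jb x^{-2}$. Substituting $\lambda=3n^2t'$, we obtain
\[
\int_0^t(y^0_n)^2dt'=\frac{A^2}3\int_0^{3n^2t}\Big(\operatorname{Re}\big[e^{in(x+\lambda/3)}G_n(\lambda)\big]\Big)^2d\lambda,\qquad G_n(\lambda)=g_n\Big(x+\lambda,\frac\lambda{3n^2}\Big).
\]
Now $G_n(\lambda)\to\psi(x+\lambda)$ pointwise, and $|G_n|\lesssim\jb\lambda^{-2}+n^{-2}$. Hence $\one_{\lambda<3n^2t}\,G_n\to\psi(x+\cdot)$ in $L^2(0,\infty)$. The Riemann-Lebesgue lemma completes the proof.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{ill}.}
By Theorem \ref{main}, the solutions $u^n$ with data $(\phi+\phi^n,\vec h)$ exist on an interval $[0,T_A]$ independent of $n$. The corresponding fixed points $U^n$ are bounded in $Y$. On $(0,t)$, with $t\le T_A$, we have $U^n-y_n=y+\Delta_t\cB((U^n)^2)$. So \eqref{contr} gives
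\[
\lim_{t\to0}\,\sup_n\|U^n-y_n\|_{L^2((0,L)\times(0,t))}=0 .
\]
Testing the equation with $\psi$ yields
\[
\jb{u^n(\cdot,t)-\phi,\psi}=\jb{\phi^n,\psi}+\int_0^t\!\!\int_0^L\Big(U^n\psi'''+\tfrac12(U^n)^2\psi'\Big)dx\,dt' .
\]
The first term tends to $0$ as $n\to\infty$. The linear part of the integral is $O(t^{1/2})$, uniformly in $n$. By Lemma \ref{flux} and an integration by parts, $\frac12\int_0^t\!\int y_n^2\psi'\to\frac{A^2}{12}\int\psi^3$. Therefore
\[
\lim_{t\to0}\,\limsup_{n\to\infty}\Big|\jb{u^n(\cdot,t)-\phi,\psi}-\frac{A^2}{12}\int_0^L\psi^3\Big|=0 .
\]
Take $A=k$, then $t_k<\min(T_A,1/k)$ small, and then $\phi_k=\phi^n$ with $n$ large. Since $s<-1$, we can also arrange that $\|\phi_k\|_{H^s}<1/k$. \hfill$\Box$

\subsection{Non-uniqueness}

Put $\gamma=\theta/2$ and $Q=(0,L)\times(0,\delta)$, where $0<\delta\le\min(1,T)$. The weight in $[\,\cdot\,]_\gamma$ is bounded. Hence $\|F\|_{\cF^\gamma}\lesssim\|F\|_{L^\infty}$ for $F\in C_c(Q)$, and for every $\nu\ge1$,
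\begin{equation}\label{split}
[F]_\gamma\lesssim\Big(\int_{|\rho|\le\nu}\|\hat F(\cdot,\tau)\|_{L^2(0,L)}^2d\tau\Big)^{1/2}+\nu^{-\gamma}[F]_\theta .
\end{equation}
The next lemma provides waves whose square imitates a given function $a^2$, and which solve the linear equation up to a small flux $R_N$.

\begin{lem}\label{block}
Let $a\in C_c^\infty(Q)$ be real. For large $N$ there are real $w_N,R_N,P_N\in C_c^\infty(Q)$ with
\[
(\partial_t+\partial_x^3)w_N=-\tfrac12\partial_xR_N,\qquad|R_N|\le P_N,
\]
such that, as $N\to\infty$:
\begin{itemize}
\item[(a)] $w_N$ is bounded in $Y$, and $|w_N|_1+\sup_t\|w_N(\cdot,t)\|_{H^{-1}}+\|P_N\|_{\cF^\theta}\to0$;
\item[(b)] $\int(w_N^2-a^2)\,dt\to0$ uniformly in $x$, and $[w_N^2-a^2]_\gamma\to0$;
\item[(c)] $\|w_Nv\|_{\cF^\gamma}\to0$ for each $v\in Y$, and uniformly for $v$ in bounded subsets of $Y^\gamma$.
\end{itemize}
\end{lem}

\begin{proof}
For $H\in C_c^\infty(\R)$ put
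\[
Z[H](x,t)=H\Big(t+\frac x{3N^2}\Big)e^{i\vartheta},\qquad\vartheta=Nx+N^3t .
\]
A direct computation gives
\begin{equation}\label{packet}
(\partial_t+\partial_x^3)Z[H]=\frac i{3N^3}Z[H'']+\frac1{27N^6}Z[H'''] .
\end{equation}
With $\tau'=\tau-N^3$, the time Fourier transform of $Z[H]$ is $\hat H(\tau')e^{ix(N+\tau'/(3N^2))}$. We have $|N+\tau'/(3N^2)-\rho|\lesssim\tau'^2N^{-5}$ for all $\tau'$. Indeed, this is Taylor's formula if $|\tau'|\le N^3/2$, and otherwise the left side is $O(|\tau'|N^{-2})$. Hence
\begin{equation}\label{ZY}
\|Z[H]\|_Y\lesssim\|H\|_{L^2}+N^{-5}\|H''\|_{L^2}.
\end{equation}
Multiplication by a fixed function in $C_c^\infty(Q)$ is bounded on $Y$, because a shift of $(\xi,\tau)$ by $(\xi'',\tau'')$ changes $\sigma$ by at most $|\xi''|+2|\tau''|^{1/3}$.

Choose a real $\eta\in C_c^\infty(-\frac12,\frac12)$ with $\int\eta^2=2$, and set
\[
H(t)=N^{9/8}\sum_{0\le k\le2N^{1/4}}\eta\big(N^{5/2}(t-kN^{-1/4})\big).
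\]
For $j\ge0$,
\[
\|H^{(j)}\|_{L^\infty}\lesssim N^{\frac98+\frac{5j}2},\qquad\|H^{(j)}\|_{L^2}\lesssim N^{\frac{5j}2},\qquad\|H^{(j)}\|_{L^1}\lesssim N^{-\frac98+\frac{5j}2}.
\]
Define $H^\sharp$ in the same way from a function $\eta^\sharp\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. Take $\kappa\in C_c^\infty(Q)$ equal to $1$ on $\operatorname{supp}a$. Put
\begin{gather*}
\Psi=N^{-1}a\operatorname{Im}Z[H],\qquad w_N=\partial_x\Psi,\qquad R_N=-2(\partial_t+\partial_x^3)\Psi,\\
P_N=C_aN^{-1/8}\big|\kappa Z[H^\sharp]\big|^2 .
\end{gather*}
The stated equation holds by construction. By \eqref{packet} and the Leibniz rule, $|R_N|\lesssim N^{17/8}$. On the support of $R_N$ we have $|\kappa Z[H^\sharp]|^2=N^{9/4}$. So $|R_N|\le P_N$ if $C_a$ is large enough.

(a) Estimate \eqref{ZY} and Proposition \ref{bil} give $\|P_N\|_{\cF^\theta}\lesssim N^{-1/8}$. Next,
\begin{equation}\label{wN}
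w_N=a\operatorname{Re}Z[H]+N^{-1}a_x\operatorname{Im}Z[H]+\frac a{3N^3}\operatorname{Im}Z[H'] .
\end{equation}
In $Y$, the first term is bounded and the others are $O(N^{-1/2})$. Also $|w_N|_1\lesssim N^{-9/8}$. For fixed $t$, the interval $(0,L)$ meets at most one bump of $Z[H]$, of width $O(N^{-1/2})$. Thus $\|w_N\|_{H^{-1}}\le\|\Psi\|_{L^2}\lesssim N^{-1/8}$.

(b) We have $(\operatorname{Re}Z[H])^2=\frac12H^2(1+\cos2\vartheta)$, with $H$ evaluated at $t+x/(3N^2)$. Multiply by $a^2e^{-i\tau t}$ and integrate in $t$. The term $\frac12H^2$ gives, up to a vanishing error, a Riemann sum for $\int a^2e^{-i\tau t}dt$ with mesh $N^{-1/4}$. The oscillating term is $O(N^{-1/2})$ after one integration by parts. By \eqref{wN}, for each $\tau$ the time Fourier transform of $w_N^2-a^2$ tends to $0$ uniformly in $x$. Since $w_N^2-a^2$ is bounded in $\cF^\theta$, \eqref{split} and dominated convergence give (b).

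(c) Let $v^\nu$ be the part of $v$ with $|\rho|\le\nu$. Then $\|v^\nu\|_{L^\infty}\lesssim\nu^{3/2}\|v\|_Y$, so
\[
|w_Nv|_1\lesssim\nu^{3/2}|w_N|_1\|v\|_Y+|v-v^\nu|_2 .
\]
The last term tends to $0$ as $\nu\to\infty$, and it is at most $C\nu^{-\gamma}\|v\|_{Y^\gamma}$. Hence $|w_Nv|_1\to0$, with the stated uniformity. As $[w_Nv]_\theta\lesssim\|v\|_Y$, \eqref{split} gives (c).
\end{proof}

\noindent\textbf{Proof of Theorem \ref{uniq}(ii).}

\smallskip
1) \emph{A sequence of waves.} Fix a real nonzero $a_1\in C_c^\infty(Q)$ and $0<\varepsilon<1$, and let $\varepsilon_j=4^{-j}\varepsilon$. Given $a_j$, apply Lemma \ref{block} with $N\ge1/\varepsilon$ so large that the resulting functions, now called $w_j,R_j,P_j$, satisfy
\begin{gather*}
\|P_j\|_{\cF^\gamma}+[w_j^2-a_j^2]_\gamma+\|w_j(y+w_1+\dots+w_{j-1})\|_{\cF^\gamma}+\sup_t\|w_j\|_{H^{-1}}\le\varepsilon_j,\\
|w_j^2|_1\le|a_j^2|_1+\varepsilon_j,\qquad\|w_jv\|_{\cF^\gamma}\le\varepsilon_j\|v\|_{Y^\gamma}\quad\text{for all }v\in Y^\gamma .
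\end{gather*}
Since $R_j+P_j\ge0$, we can mollify its square root to obtain a real $a_{j+1}\in C_c^\infty(Q)$ with
\[
\|a_{j+1}^2-R_j-P_j\|_{\cF^\gamma}\le\varepsilon_j .
\]
Then $|R_j|_1\le\varepsilon_j$, $|a_{j+1}^2|_1\le3\varepsilon_j$ and $|w_{j+1}|_2\le2\varepsilon_j^{1/2}$. So $w=\sum w_j$ converges in $C([0,L];L^2(\R))$ and in $C_b(\R;H^{-1}(0,L))$, and $R=\sum R_j$ converges in $C([0,L];L^1(\R))$. The function $w$ satisfies \eqref{lin} with $F=R$ and zero data. Moreover,
\begin{align*}
G:=w^2+2wy-R=a_1^2+\sum_{j\ge1}\Big[&(w_j^2-a_j^2)+(a_{j+1}^2-R_j-P_j)+P_j\\
&+2w_j(y+w_1+\dots+w_{j-1})\Big].
\end{align*}
This series converges in $\cF^\gamma$, and
\[
\|G\|_{\cF^\gamma}\le C\big(\|a_1\|_{L^\infty}^2+\varepsilon\big),\qquad\|wv\|_{\cF^\gamma}\le\varepsilon\|v\|_{Y^\gamma}.
\]

2) \emph{The correction.} On the unit ball of $Y_+^\gamma$ consider
\[
v\mapsto\Delta_\delta\cB\big(G+2wv+(y+v)^2\big).
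\]
By Propositions \ref{linest} and \ref{bil} and by \eqref{short}, the norm of the image and the Lipschitz constant are at most
\[
C\big(\|a_1\|^2_{L^\infty}+\varepsilon\big)+C\delta^{\gamma/3}(1+\|y\|_Y)^2 .
\]
Choose $\delta=T'$ small, then $a_1$ small, then $\varepsilon$ small. The map is then a contraction. Let $v$ be its fixed point and put $U=y+w+v$. Since $G+2wv+(y+v)^2=U^2-R$, the function $U$ satisfies \eqref{lin} for $t<\delta$ with $F=U^2$ and data $d^*$. So $u=U-1$ is a weak solution. By Proposition \ref{cont}, it lies in $C([0,\delta];H^{-1}(0,L))$ and has initial value $\phi$.

\smallskip
3) \emph{Infinitely many solutions.} Keep $\delta$ and $a_1$ fixed and let $\varepsilon\to0$. Then $w_1$ is bounded in $L^2(Q)$ and tends to $0$ in $L^1(Q)$. Hence $\iint_QVw_1\to0$ for every fixed $V\in L^2(Q)$. On the other hand, $|w_1(y+v)|_1\le2\varepsilon_1$ and $|w-w_1|_2\lesssim\varepsilon^{1/2}$. Lemma \ref{block}(b) therefore gives
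\[
\iint_QUw_1\longrightarrow\iint_Qa_1^2>0 .
\]
So the solutions $U$ constructed above cannot all belong to a finite set. \hfill$\Box$

\section{Concluding remarks}

We have shown that the local theory of the IBVP \eqref{P} extends to $s=-1$ and no further. We have also shown that uniqueness of weak solutions is unconditional for $s\ge0$ and cannot be unconditional at $s=-1$.

The method also applies to the boundary conditions
\[
u(0,t)=h_1(t),\qquad u(L,t)=h_2(t),\qquad u_x(L,t)=h_3(t),
\]
for which Bona, Sun and Zhang \cite{BSZ2} proved local well-posedness when $s>-1$. Take $\vec h\in L^2\times L^2\times H^{-1/3}$ and call $\zeta$ admissible if $\zeta(0)=\zeta'(0)=\zeta(L)=0$. The boundary terms in $\ell_d$ become $h_1\zeta''(0)-h_2\zeta''(L)+h_3\zeta'(L)$, and the term $F(L,t)$ disappears. The last two rows of \eqref{matrix} become $(e^{r_1L},1,0)$ and $(\omega_1e^{r_1L},\omega_2,0)$, and the determinant still has modulus $\sqrt3$. The multiplier identities of Section 2 are unchanged. With these modifications, the same proofs give well-posedness at $s=-1$ and Theorems \ref{ill} and \ref{uniq} for that problem.

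Two questions are not settled here. The first concerns the gap between the two parts of Theorem \ref{uniq}.

\medskip\noindent
\textbf{Question 4.1.} \emph{For which $s\in(-1,0)$ are weak solutions unique in $C([0,T];H^s(0,L))$?}

\medskip
The second goes back to Colin and Ghidaglia \cite{CG}. Our results are local in time. Step 4 of Section 3.2 shows that an $L^2$ solution can be continued as long as $\int_0^t\big(\|u\|_{L^2(0,L)}^2+u(L,t')^2\big)dt'$ stays finite, but we have no a priori bound on this quantity for large data.

\medskip\noindent
\textbf{Question 4.2.} \emph{Do all solutions of \eqref{P} given by Theorem \ref{main} exist globally?}

\end{document}
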